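\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\def\defi{\stackrel{\rm def}{=}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hq}{\mathcal{H}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Prequantum chaos in higher genus:\\ Resonances of prequantum pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faure showed that the resonances of the prequantum cat map are the quantum eigenvalues multiplied by $e^{-\lambda(n+1/2)}$, $n\geq0$, where $\lambda$ is the Lyapunov exponent. We extend this correspondence from the torus to surfaces of any genus. We consider a linear pseudo-Anosov map of a translation surface, lifted to a line bundle of degree $N$. For every $N$ its resonances have the form $\mu_k e^{-\lambda(n+1/2)}$. As $N\to\infty$ the $\mu_k$ separate into two families. The first has $N+O(1)$ elements. The sum of their distances to the unit circle is bounded, and they agree with the eigenvalues of a unitary quantum map up to a total error $O(\log N)$. The second has no analogue on the torus. It is created by the cone points, and we compute its limit with multiplicities: a cone of angle $2\pi m$ produces resonances of modulus $e^{-\lambda(n+k/m)}$, for all $k>m/2$ not divisible by $m$.
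\end{abstract}

\tableofcontents

\section{Introduction}

Quantum chaos asks how the spectrum of a wave equation reflects a chaotic classical motion. Prequantum dynamics gives a way to approach this question from the classical side. A symplectic map is lifted to a line bundle whose curvature is the symplectic form divided by $\hbar$. The lift moves sections along classical trajectories and multiplies them by the phase of the action. If the map is hyperbolic, correlations between smooth sections decay, and their decay is described by a discrete set of Ruelle--Pollicott resonances.

Faure \cite{Fau} computed these resonances for a hyperbolic linear map of $\mathbb{T}^2$. They are
\begin{equation}\label{eq:faure}
e^{i\varphi_k}e^{-\lambda(n+1/2)},\qquad k=1,\dots,N,\quad n\geq0,
\end{equation}
where $N=1/(2\pi\hbar)$ and the $e^{i\varphi_k}$ are the eigenvalues of the quantum cat map. Echevarr\'ia Cuesta \cite{Ech} extended this to tori of higher dimension. Forni \cite{For20} and Butterley and Kim \cite{BK} gave other approaches, in terms of Heisenberg nilmanifolds. The most general result is due to Faure and Tsujii \cite{FT}. For smooth symplectic Anosov diffeomorphisms they prove that the resonances form bands when $N$ is large, count the outer band, and compare it with Toeplitz quantization.

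Among surfaces, these results apply only to the torus. In higher genus the role of cat maps is played by linear pseudo-Anosov maps, which are singular at finitely many cone points. Their classical resonances (the case $N=0$) were determined by Faure, Gou\"ezel and Lanneau \cite{FGL} from the action on cohomology, and flat twists are studied in \cite{ACRT}. Arana-Herrera, Athreya and Forni \cite{AAF} studied prequantum bundles over translation surfaces and proved relative mixing of the lifted translation flows. The quantization of pseudo-Anosov maps was presented as work in progress by Covanov \cite{Cov}. To our knowledge the resonances have not been described for $N\neq0$.

The proof of (\ref{eq:faure}) splits the prequantum Hilbert space as a tensor product, using an action of the Heisenberg group. In higher genus this action does not exist, because horizontal and vertical translations fail to commute around a cone point. The cone points cannot be treated as a small perturbation either: we shall see that they create resonances in the gaps between the bands, which stay there as $N\to\infty$.

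In this paper we describe the resonances in every genus, see Theorems \ref{thm:ladder}, \ref{thm:limit} and \ref{thm:quantum}. Several tools come from earlier work. Covariant derivatives serve as ladder operators, as in \cite{Fau}; see also \cite{DFG,FGL}. Our function spaces are $L^2$ versions of those of \cite{FGL}. The use of limit measures to obtain resolvent bounds is in the spirit of Dyatlov \cite{Dya}. Parallel transport of holomorphic sections is a standard device in quantization \cite{ADW,FU}, and differentiating Cauchy--Riemann operators along a Teichm\"uller geodesic is a method of Forni \cite{For02}. Open questions are collected in the conclusion.

\section{Statement of the results}

\subsection{The prequantum map and its resonances}

Let $X$ be a compact connected translation surface of genus $g\geq2$, with flat coordinates $w=x+iy$ and set of cone points $\Sigma$. Near a point $p\in\Sigma$ of angle $2\pi m_p$ we have $w=\zeta^{m_p}$ for a complex coordinate $\zeta$. Let $M:X\to X$ be a \textbf{linear pseudo-Anosov map}, that is, a homeomorphism which preserves $\Sigma$ and is affine in the flat charts, with derivative $\mathrm{diag}(e^{\lambda},e^{-\lambda})$, $\lambda>0$.

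For $N\geq1$ we rescale $X$ so that its area is $2\pi N$. This amounts to keeping area one and taking $\hbar=1/(2\pi N)$. A \textbf{prequantization of level $N$} consists of a Hermitian line bundle $L\to X$, a smooth unitary connection $\nabla$ of curvature $i\,dx\wedge dy$, and a lift of $M$ to $L$ over $X\setminus\Sigma$ which preserves the metric and the connection.\footnote{If $1$ is not an eigenvalue of $M$ on $H_1(X,\mathbb{R})$, prequantizations exist for every $N$, as in \cite{FT}. Indeed $M^*L\otimes L^{-1}$ is flat with trivial holonomy around $\Sigma$. Tensoring $L$ with a flat bundle $F$ multiplies it by $M^*F\otimes F^{-1}$, which runs over all flat bundles. Other examples are the pull-backs of the prequantum cat map by branched coverings to which the cat map lifts.}
The lift induces a unitary operator $\Mt$ on $L^2(X,L)$, the \textbf{prequantum map}. Unless stated otherwise, constants and thresholds on $N$ depend on $(X,M)$ and on the parameters of the statement, but not on $N$ or on the prequantization.

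As in \cite{FGL}, the test sections are $\D\defi C_c^\infty(X\setminus\Sigma,L)$. For $\phi,\psi\in\D$ put
\begin{equation}\label{eq:corr}
C_{\phi,\psi}(t)\defi\langle\phi|\Mt^t\psi\rangle,\qquad
\tilde C_{\phi,\psi}(z)\defi\sum_{t\geq0}z^{-t-1}C_{\phi,\psi}(t),\quad |z|>1.
\end{equation}
The \textbf{prequantum resonances} are the nonzero poles of the continuations of the functions $\tilde C_{\phi,\psi}$. The multiplicity of a resonance is the rank of the residue, as a sesquilinear form in $(\phi,\psi)$.

\begin{thm}\label{thm:ladder}
For every $N\geq1$ the functions $\tilde C_{\phi,\psi}$ extend meromorphically to $\mathbb{C}\setminus\{0\}$, with residues of finite rank. There is a family $(\mu_k)$, with $0<|\mu_k|\leq e^{\lambda/2}$ and finitely many terms outside any neighbourhood of $0$, such that the resonances counted with multiplicity are
\[
\boxed{r_{n,k}=\mu_k\,e^{-\lambda(n+1/2)},\qquad n\geq0.}
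\]
\end{thm}

\subsection{Resonances created by the cone points}

Consider an orbit of $M$ in $\Sigma$, of length $\ell$, and a point $p$ on it, of angle $2\pi m$. The map $M^\ell$ permutes the separatrices at $p$ in the same way as a rotation $\zeta\mapsto\varrho\zeta$, with $\varrho^m=1$. Its lift acts on the fibre $L_p$ by a phase $e^{iS}$, the action of the orbit (see Section \ref{sub:cone}). We call \textbf{diffractive values} the solutions of
\begin{equation}\label{eq:diff}
\boxed{\mu^\ell=e^{iS}\varrho^{-k}\,e^{-\ell\lambda(k/m-1/2)},\qquad k\in\mathbb{Z},\quad k>m/2,\quad m\nmid k.}
\end{equation}
We list $\ell$ of them for each orbit and each $k$. Their moduli are less than $1$ and do not depend on $N$.

\begin{thm}\label{thm:limit}
Let $\varepsilon>0$, and let $r\in(0,1)$ not be the modulus of a diffractive value. For $N$ large enough, the $\mu_k$ with $|\mu_k|>r$ can be divided into two families.
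\begin{enumerate}
\item Those of the first family satisfy $\big||\mu_k|-1\big|<\varepsilon$.
\item Those of the second family are in bijection with the diffractive values of modulus greater than $r$, and each is within $\varepsilon$ of its partner.
\end{enumerate}
\end{thm}

\paragraph{Remarks:}
\begin{itemize}
\item If some $m_p\geq3$, there are resonances strictly between the first two circles of (\ref{eq:faure}) for all large $N$. For instance, in genus two with one cone point of angle $6\pi$, exactly one resonance has modulus tending to $e^{-2\lambda/3}$.
\item For each $j\geq1$, the number of diffractive values with $j<k/m<j+1$ is $\sum_p(m_p-1)=2g-2$. This is also the number of eigenvalues on cohomology which generate the nontrivial classical resonances in \cite{FGL}.
\end{itemize}

\subsection{Prequantum resonances and quantum eigenvalues}

For $0\leq\tau\leq\lambda$, let $X_\tau$ be the surface $X$ with flat complex coordinate $e^{-\tau}x+ie^{\tau}y$. This is the closed Teichm\"uller geodesic of $M$. The \textbf{quantum Hilbert space} $\Hq_\tau\subset L^2(X,L)$ consists of the anti-holomorphic sections of $L$ over $X_\tau$. By the Riemann--Roch theorem, $\dim\Hq_\tau=N+1-g$ for $N>2g-2$. The operator $\Mt$ maps $\Hq_0$ onto $\Hq_\lambda$. Let $\mathcal{T}_\tau:\Hq_0\to\Hq_\tau$ be the parallel transport for Berry's connection, defined by requiring that $\frac{d}{d\tau}\mathcal{T}_\tau h$ be orthogonal to $\Hq_\tau$. The \textbf{quantum map} is the unitary operator
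\[
\Mh\defi\mathcal{T}_\lambda^{-1}\Mt:\Hq_0\to\Hq_0 ,
\]
and its eigenvalues $e^{i\varphi_k}$ are the \textbf{quantum eigenvalues}. On the torus this construction gives the usual quantum cat map: in the tensor product of \cite{Fau}, $\mathcal{T}_\tau$ only dilates the Gaussian in the second factor.

Let $m_*$ be the least common multiple of the $m_p$, and $\delta\defi1/(4m_*)$. We call \textbf{outer band} the family of the $\mu_k$ with $|\mu_k|>e^{-\lambda\delta}$. No diffractive value lies in this region.

\begin{thm}\label{thm:quantum}
For $N$ large enough the outer band has $N+O(1)$ elements, and
\begin{equation}\label{eq:radial}
\sum_{\text{outer band}}\big||\mu_k|-1\big|\leq C .
\end{equation}
Let $n_0$ be the smaller of $\dim\Hq_0$ and the number of these elements. The outer band and the quantum eigenvalues can be numbered so that
\begin{equation}\label{eq:match}
\boxed{\sum_{k=1}^{n_0}\big|\mu_k-e^{i\varphi_k}\big|\leq C\log N.}
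\end{equation}
\end{thm}

So the average distance from the band to the unit circle is at most of the order of the mean level spacing $2\pi/N$, and the average error in (\ref{eq:match}) is $O(\log N/N)$.

\paragraph{Sketch of the proofs:}
Let $P$ and $Q$ be the covariant derivatives in the unstable and stable directions. They satisfy $[Q,P]=i$ and shift resonances by factors $e^{\pm\lambda}$. This gives Theorem \ref{thm:ladder}, and the $\mu_k$ come from resonant states with $Pu=0$. If such a state does not see the cone points, its spectral measure for $Q$ is translation invariant, which forces $|\mu_k|\to1$. Any other state has a nonzero limit on an infinite cone. There it is the boundary value of a pole $\bar\zeta^{-k}$, which gives (\ref{eq:diff}). Finally, the pairing of resonant states with anti-holomorphic sections obeys a differential equation along the Teichm\"uller geodesic. It is the same equation as on the torus, up to a term whose rank is bounded independently of $N$. This gives Theorem \ref{thm:quantum}.

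\subsection{Long time behaviour of correlations}

The outer band governs the correlations, uniformly in $N$. Write $\|\phi\|_W\defi\|\nabla\phi\|_{L^2}$.

\begin{prop}\label{prop:corr}
For $N$ large there are a finite dimensional space of distributions, a linear map $\Pi$ from $\D$ onto it, and an operator $A$ on it whose spectrum is the outer band, such that for all $t\geq0$
\[
\big|C_{\phi,\psi}(t)-e^{-\lambda t/2}\langle\phi|A^t\Pi\psi\rangle\big|\leq Ce^{-\lambda(1/2+\delta)t}\|\phi\|_W\|\psi\|_W .
\]
Moreover, for every $\varepsilon>0$ and $N\geq N_\varepsilon$, we have $|C_{\phi,\psi}(t)|\leq C_\varepsilon e^{-\lambda(1/2-\varepsilon)t}\|\phi\|_W\|\psi\|_W$.
\end{prop}

By Theorem \ref{thm:quantum}, the exponent $1/2$ cannot be increased.

\section{Prequantum dynamics on a translation surface}

In this Section $N$ is arbitrary, and we prove Theorem \ref{thm:ladder}.

\subsection{Covariant derivatives and Sobolev spaces}

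Let $\D'$ be the space of distributional sections over $X\setminus\Sigma$, and put
\[
P\defi-i\nabla_{\partial_x},\qquad Q\defi-i\nabla_{\partial_y}.
\]
In a flat chart, and also around a cone point, $L$ has a unitary frame in which $\nabla=d+ix\,dy$. Then $P=-i\partial_x$ and $Q=-i\partial_y+x$. On $\D$ and on $\D'$ we have
\begin{equation}\label{eq:comm}
[Q,P]=i,\qquad P\Mt=e^{-\lambda}\Mt P,\qquad Q\Mt=e^{\lambda}\Mt Q.
\end{equation}
The vertical flow is defined almost everywhere and preserves area. Parallel transport along it is a unitary group $e^{itQ}$, whose self-adjoint generator we also call $Q$. It satisfies $F(Q)\Mt=\Mt F(e^\lambda Q)$.

For $s\in\mathbb{Z}$, let $H^s$ be the Hilbert space with norm $\|u\|_s\defi\|\langle Q\rangle^su\|$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. It measures regularity in the stable direction only. For $v\in H^{-s}$, the \textbf{spectral measure} $\omega_v$ is defined by $\int F\,d\omega_v=\langle v|F(Q)v\rangle$. For $s\geq1$ and $t\geq0$ we have $\|\Mt^tv\|_{-s}\leq\|v\|_{-s}$. More precisely, splitting the integral at $|\xi|=1$,
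\begin{equation}\label{eq:LY}
\|\Mt^tv\|_{-s}^2=\int\langle e^{\lambda t}\xi\rangle^{-2s}d\omega_v\leq2^se^{-2s\lambda t}\|v\|_{-s}^2+\omega_v([-1,1]).
\end{equation}

A \textbf{box} is a set $\{|x|<R,\ |y|<R\}$, in a flat chart or around a cone point. A \textbf{cutoff} is a smooth function of $(x,y)$ with compact support in a box. Multiplication by a cutoff is bounded on each $H^s$, with a norm controlled by finitely many of its $y$-derivatives. This follows from Leibniz's rule for $s\geq0$ and from duality for $s<0$.

\begin{lem}\label{lem:local}
Let $s\geq1$.
\begin{enumerate}
\item $\D$ is dense in $H^s$. Hence $H^{-s}\subset\D'$.
\item Let $\chi$ be a fixed cutoff. If $v_n$ and $Pv_n$ are bounded in $H^{-s}$, and $v_n\to0$ as distributions on the box minus $\Sigma$, then $\|\chi v_n\|_{-s-1}\to0$. Here $N$ may depend on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(\mathbb{R})$ have small support and equal $1$ near $0$. If $u\in H^s$, then near each cone point $\eta(x/\epsilon)\eta(y)u\to0$ in $H^s$ as $\epsilon\to0$. This follows from dominated convergence, since $Q$ does not differentiate in $x$. What remains of $u$ vanishes near $\Sigma$ and can be mollified in flat charts. This proves 1.

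For 2, cut the box along $\{x=0\}$ into finitely many rectangles, with horizontal sides $I$. For sections supported in $\mathrm{supp}\,\chi$, the norm $\|\cdot\|_j$ is equivalent to the sum over these rectangles of the norms of $L^2(I;H^j(\mathbb{R}_y))$, with constants independent of $N$. This is clear for $j\geq0$ and follows by duality for $j<0$. On each rectangle $\chi v_n$ is bounded in $H^1(I;H^{-s}(\mathbb{R}_y))$ and has bounded support. By Rellich's theorem it is relatively compact in $L^2(I;H^{-s-1}(\mathbb{R}_y))$, and its only possible limit is $0$.
\end{proof}

\subsection{Discrete spectrum}

For $s\geq1$, let $\B^s\subset H^{-s}$ be the completion of $\D$ for the Hilbert norm
\[
\|u\|_{\B^s}^2\defi\sum_{j=0}^s\|P^ju\|_{-s}^2 .
\]

\begin{prop}\label{prop:ess}
$\Mt$ is a contraction of $\B^s$, with essential spectral radius at most $e^{-s\lambda}$.
\end{prop}

\begin{proof}
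We have $P^j\Mt^t=e^{-j\lambda t}\Mt^tP^j$, so $\Mt$ is a contraction. Use this relation for $j=s$, and (\ref{eq:LY}) for $j<s$. We obtain
\[
\|\Mt^tu\|_{\B^s}\leq Ce^{-s\lambda t}\|u\|_{\B^s}+C\sum_{j<s}\|P^ju\|_{-s-1}.
\]
By Lemma \ref{lem:local} and a finite partition of unity, the maps $P^j:\B^s\to H^{-s-1}$ with $j<s$ are compact. By Hennion's theorem \cite{Hen}, such an inequality, valid for all $t$ with a compact last term, bounds the essential spectral radius by $e^{-s\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ladder}}

The resolvent $R(z)=(z-\Mt)^{-1}$ on $\B^s$ is meromorphic for $|z|>e^{-s\lambda}$, and $\tilde C_{\phi,\psi}(z)=\langle\phi|R(z)\psi\rangle$ for $|z|>1$. This gives the continuation, and shows that $R(z):\D\to\D'$ does not depend on $s$. Let $\pi_\nu$ be its residue at $\nu\neq0$, and $E_\nu\defi\pi_\nu\D$. Since $\D$ is dense, $E_\nu$ is the generalized eigenspace of $\Mt$ in $\B^s$ for every $s$ with $e^{-s\lambda}<|\nu|$. Its dimension is the multiplicity of $\nu$, and $E_\nu=0$ for $|\nu|>1$.

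From (\ref{eq:comm}) we get $PR(z)=e^{\lambda}R(e^\lambda z)P$ and $QR(z)=e^{-\lambda}R(e^{-\lambda}z)Q$ on $\D$, first for large $z$ and then by continuation. Taking residues,
\begin{equation}\label{eq:shift}
PE_\nu\subset E_{e^\lambda\nu},\qquad QE_\nu\subset E_{e^{-\lambda}\nu}.
\end{equation}
So every element of $E\defi\bigoplus_\nu E_\nu$ is annihilated by a power of $P$. Put
\[
V\defi E\cap\ker P=\bigoplus_\nu\,(E_\nu\cap\ker P).
\]
For $v\in V$, the relation $PQ^n=Q^nP-inQ^{n-1}$ gives $P^nQ^nv=(-i)^nn!\,v$ and $P^{n+1}Q^nv=0$. Hence $Q^n$ is injective on $V$, and the sum of the spaces $Q^nV$ is direct. If $u\in E$ and $P^{n+1}u=0$, then $u-\frac{i^n}{n!}Q^nP^nu$ is annihilated by $P^n$. By induction,
\[
\boxed{E=\bigoplus_{n\geq0}Q^nV,\qquad \Mt Q^nv=e^{-n\lambda}Q^n\Mt v.}
\]
We define the $\mu_k$ as the eigenvalues of $e^{\lambda/2}\Mt$ on $V$, with their algebraic multiplicities. Theorem \ref{thm:ladder} follows. \qed

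\section{Prequantum dynamics on a cone}

As $N\to\infty$, the neighbourhood of a cone point converges to an infinite cone. In this Section we find the eigenstates of this limit model.

\subsection{The model}\label{sub:cone}

Fix at each $p\in\Sigma$ a frame in which $\nabla=d+ix\,dy$. The form $x\,dy$ is preserved by $M$. So in these frames $\Mt u=e^{i\beta_p}u\circ M^{-1}$ near $Mp$, for a constant $\beta_p$. The action $S$ in (\ref{eq:diff}) is the sum of the $\beta_p$ over the orbit.

Let $\C_p$ be the whole $\zeta$-plane, with $w=\zeta^{m_p}$, and let $\C$ be the disjoint union of the $\C_p$. The same formulas define $P$, $Q$, $M$ and an operator $\Mt_\C$ on $\C$. The spaces $\D(\C)$ and $H^s(\C)$ are defined as before, and Lemma \ref{lem:local} holds for them.

The set $\{x=0\}$ cuts $\C_p$ into $2m_p$ half-planes $\Omega$. On each of them $x$ has a fixed sign, denoted by $\pm$. An element $v\in H^{-s}(\C)$ satisfies $Pv=0$ in $\D'$ if and only if $v=g_\Omega(y)$ on each $\Omega$, where the distributions attached to adjacent half-planes agree on their common open half-line. The Fourier transform in $y$ turns $Q$ into multiplication by $\eta+x$. Therefore
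\begin{equation}\label{eq:norm}
\|v\|_{-s}^2=\sum_\Omega\int\kappa(\pm\eta)\,|\hat g_\Omega(\eta)|^2d\eta,\qquad
\kappa(\eta)\defi\int_\eta^\infty\langle\xi\rangle^{-2s}d\xi .
\end{equation}
The weight $\kappa(\eta)$ is comparable to $1$ for $\eta\leq0$, and to $\langle\eta\rangle^{1-2s}$ for $\eta\geq0$.

We shall need a condition at the tips. Let $Z^s$ be the space of $v\in H^{-s}(\C)$ such that $Pv=0$ in $\D'$ and
\begin{equation}\label{eq:tip}
\langle P\phi|v\rangle=0\quad\text{whenever $\phi=\phi_0\circ w$ on one cone and $\phi=0$ on the others},
\end{equation}
with $\phi_0\in C_c^\infty(\mathbb{R}^2)$.

\subsection{The eigenstates}

Let $p\in\Sigma$, $k\in\mathbb{Z}$ and $\sigma=k/m_p$. Since $y+ix=i\bar w$, the function $\bar\zeta^{-k}$ equals $c_\Omega(y+ix)^{-\sigma}$ on each half-plane $\Omega\subset\C_p$, with $|c_\Omega|=1$. Let $e_{p,k}$ be the family of its boundary values on $\{x=0\}$:
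\[
g_\Omega=c_\Omega\,(y\pm i0)^{-\sigma}\ \text{ for }\Omega\subset\C_p,\qquad g_\Omega=0\ \text{ on the other cones}.
\]
For $\sigma>0$, $\hat g_\Omega$ is a nonzero multiple of $|\eta|^{\sigma-1}1_{\pm\eta>0}$. For $\sigma\leq0$ it is homogeneous of degree at most $-1$, so it is not in $L^2_{\rm loc}$. By (\ref{eq:norm}),
\begin{equation}\label{eq:range}
e_{p,k}\in H^{-s}(\C)\iff\tfrac12<\sigma<s .
\end{equation}
Let $Y^s$ be the span of the $e_{p,k}$ with $\frac12<\sigma<s$ and $\sigma\notin\mathbb{Z}$.

The operator $\Mt_\C$ replaces $g_\Omega(y)$ by $e^{i\beta_p}g_\Omega(e^\lambda y)$, carried by $M\Omega$. So it maps $e_{p,k}$ to $e^{-\lambda\sigma}e_{Mp,k}$ times a phase. Over an orbit of length $\ell$ we get
\[
\Mt_\C^\ell e_{p,k}=e^{iS}\varrho^{-k}e^{-\ell\lambda\sigma}e_{p,k}.
\]
Hence $e^{\lambda/2}\Mt_\C$ is diagonalizable on $Y^s$, and its eigenvalues are the diffractive values (\ref{eq:diff}) with $k/m<s$.

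\begin{prop}\label{prop:cone}
Every finite dimensional subspace $F\subset Z^s$ invariant under $\Mt_\C$ is contained in $Y^s$.
\end{prop}

\begin{proof}
Choose $n\geq1$ such that $M^n$ preserves every half-plane $\Omega$. By (\ref{eq:norm}), the restriction of $\hat g_\Omega$ to $\{\pm\eta<0\}$ is square integrable. This restriction maps $F$ to a finite dimensional subspace of $L^2$ of a half-line, invariant under the dilation by $e^{n\lambda}$. A dilation has no eigenvector in $L^2$. So $\hat g_\Omega$ vanishes on $\{\pm\eta<0\}$ for every $v\in F$.

It follows that $G(x,y)\defi g_\Omega(y+ix)$ is well defined on $\Omega$. It is holomorphic in $y+ix$, with boundary value $g_\Omega$. The boundary values from adjacent half-planes agree on their common half-line. By the one-variable edge-of-the-wedge theorem, $G$ is anti-holomorphic on each punctured cone. It has a Laurent expansion $\sum_kc_{p,k}\bar\zeta^{-k}$ there, and it determines $v$.

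The operator $\Mt_\C^n$ multiplies $c_{p,k}$ by a number of modulus $e^{-n\lambda k/m_p}$. Since $v$ is annihilated by a nonzero polynomial in $\Mt_\C^n$, only finitely many $c_{p,k}$ are nonzero. Moreover, for each $\sigma$, the sum of the terms $c_{p,k}e_{p,k}$ with $k/m_p=\sigma$ is obtained from $v$ by applying a polynomial in $\Mt_\C^n$. So it belongs to $F$. If it is nonzero, (\ref{eq:range}) gives $\frac12<\sigma<s$.

It remains to exclude integer values of $\sigma$. In that case $\bar\zeta^{-k}=i^\sigma(y+ix)^{-\sigma}$ on all of $\C_p$. For $\phi$ as in (\ref{eq:tip}), integration in $x$ shows that $\langle P\phi|e_{p,k}\rangle$ is a nonzero multiple of
\[
\int\overline{\phi_0(0,y)}\,\big[(y+i0)^{-\sigma}-(y-i0)^{-\sigma}\big]dy .
\]
The bracket is a nonzero multiple of the $(\sigma-1)$-th derivative of the Dirac mass. So (\ref{eq:tip}) forces $c_{p,k}=0$.
\end{proof}

For non-integer $\sigma$, on the contrary, the eigenstates can be approximated by sections which avoid the tip.

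\begin{lem}\label{lem:approx}
Let $e\in Y^s$ and let $\chi$ be a cutoff around a cone point of $X$. Then $\chi e\in\B^s$.
\end{lem}

\begin{proof}
Take $e=e_{p,k}$. Since $\sigma\notin\mathbb{Z}$, we have $(y\pm i0)^{-\sigma}=y_+^{-\sigma}+e^{\mp i\pi\sigma}y_-^{-\sigma}$, where $y_+^{-\sigma}$ and $y_-^{-\sigma}$ are the usual homogeneous distributions supported on the closed half-lines. Thus $e$ is a sum of $2m_p$ terms, one for each horizontal half-plane cut out by $\{y=0\}$. Each term is a multiple of $y_+^{-\sigma}$ or $y_-^{-\sigma}$, and these distributions belong to $H^{-s}_{\rm loc}(\mathbb{R})$.

Translate each term vertically into the interior of its half-plane, and mollify it in $y$. This gives smooth sections $e^{(n)}$ which vanish near the tip, satisfy $Pe^{(n)}=0$, and converge locally to $e$ in $H^{-s}$. Then $\chi e^{(n)}\in\D$, and $P^j(\chi e^{(n)})=(P^j\chi)e^{(n)}$ converges in $H^{-s}$ for every $j$. Here $P^j\chi$ means $(-i\partial_x)^j\chi$.
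\end{proof}

\section{The semi-classical limit}

We now consider a sequence of prequantizations with $N\to\infty$, and pass to subsequences without changing notation. In particular the phases $e^{i\beta_p}$ converge, and $\Mt_\C$ is defined with their limits.

\subsection{Local limits}

The discs of radius $c\sqrt N$ around $\Sigma$ are identified with the corresponding discs in $\C$, for a fixed small $c>0$. The norms $\|\cdot\|_s$ with $s\geq0$ are local. So a sequence $v_N$ bounded in $H^{-s}$ has a subsequence with a \textbf{local limit} $v\in H^{-s}(\C)$. This means that $\langle\phi|v_N\rangle\to\langle\phi|v\rangle$ for all $\phi\in H^s(\C)$ with bounded support. We write $v_N\rightharpoonup v$. Then $\Mt v_N\rightharpoonup\Mt_\C v$.

Let $\G^s$ be the completion of $\D$ for the norm $\|v\|_{-s}+\|Pv\|_{-s}$. If $u\in\B^s$, then $P^ju\in\G^s$ for $j<s$. We call a sequence $v_N\in\G^s$ \textbf{admissible} of order $s$ if it is bounded in $H^{-s}$ and $\|Pv_N\|_{-s}\to0$.

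The local limit of an admissible sequence belongs to $Z^s$. Indeed, for $\phi\in\D(\C)$ or $\phi$ as in (\ref{eq:tip}), both $\phi$ and $P\phi$ are in $H^s$. So the identity $\langle P\phi|v\rangle=\langle\phi|Pv\rangle$ extends from $v\in\D$ to $v\in\G^s$.

\subsection{States which do not see the cone points}

Let $F$ be a Schwartz function whose Fourier transform is supported in $[-R,R]$. Let $\theta$ vanish within distance $R+1$ of $\Sigma$, with $1-\theta$ a sum of fixed cutoffs around the cone points. For $v\in\D$ and $|t|\leq R$, the section $e^{itQ}\theta v$ is in $\D$. In a frame along a vertical segment we have $e^{itQ}f(x,y)=e^{itx}f(x,y+t)$, so $Pe^{itQ}\theta v=e^{itQ}(P+t)\theta v$. Integrating in $t$, we find that $F(Q)\theta v\in\D$ and
\begin{equation}\label{eq:commF}
PF(Q)\theta v=F(Q)P\theta v-iF'(Q)\theta v .
\end{equation}
This identity extends to $v\in\G^s$ by continuity. If $v_N$ is admissible and $v_N\rightharpoonup0$, then Lemma \ref{lem:local} and the formula $P\theta v=\theta Pv-i(\partial_x\theta)v$ give
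\begin{equation}\label{eq:theta}
\|v_N-\theta v_N\|_{-s-1}\to0,\qquad\|P\theta v_N\|_{-s-1}\to0 .
\end{equation}

\begin{lem}\label{lem:flat}
Let $v_N$ be admissible of order $s$, with $v_N\rightharpoonup0$.
\begin{enumerate}
\item Along a subsequence, $\omega_{v_N}$ converges to $b\,d\xi$ for some $b\geq0$, both vaguely and on Schwartz functions.
\item Suppose also that $\|(\Mt-\nu)v_N\|_{-s}\to0$, where $|\nu|>e^{-s\lambda}$ and $|\nu|\neq e^{-\lambda/2}$. Then $\|v_N\|_{-s}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The measures $\langle\xi\rangle^{-2s}\omega_{v_N}$ have bounded mass, so $\omega_{v_N}$ converges along a subsequence to a tempered measure $\omega$. Take the scalar product of (\ref{eq:commF}) with $\theta v$, and use the symmetry of $P$ on $\D$. This gives
\[
|\langle\theta v|F'(Q)\theta v\rangle|\leq C_F\|P\theta v\|_{-s-1}\|\theta v\|_{-s-1}
\]
for $v\in\D$, hence for $v\in\G^s$. By (\ref{eq:theta}), $\int F'd\omega=0$. The functions $F$ considered here are dense in the Schwartz space, so $\omega=b\,d\xi$.

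For 2, we have $\langle\Mt v|F(Q)\Mt v\rangle=\langle v|F(e^\lambda Q)v\rangle$. In the limit this gives $|\nu|^2b\int F=e^{-\lambda}b\int F$, so $b=0$. As this holds for every convergent subsequence, $\omega_{v_N}([-1,1])\to0$. Choose $t$ with $2^se^{-2s\lambda t}\leq\frac12|\nu|^{2t}$. Then (\ref{eq:LY}) gives
\[
|\nu|^{2t}\|v_N\|_{-s}^2\leq\tfrac12|\nu|^{2t}\|v_N\|_{-s}^2+o(1).\qedhere
\]
\end{proof}

Combining this with Proposition \ref{prop:cone}, we obtain the basic estimate.

\begin{lem}\label{lem:apriori}
Let $v_N$ be admissible of order $s$, with $\|(\Mt-\nu)v_N\|_{-s}\to0$. Assume that $|\nu|>e^{-s\lambda}$, that $|\nu|\neq e^{-\lambda/2}$, and that $\nu$ is not an eigenvalue of $\Mt_\C$ on $Y^s$. Then $\|v_N\|_{-s}\to0$.
\end{lem}

\begin{proof}
Any local limit $v$ lies in $Z^s$ and satisfies $\Mt_\C v=\nu v$. By Proposition \ref{prop:cone}, $v=0$. So Lemma \ref{lem:flat} applies.
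\end{proof}

\subsection{Uniform resolvent bounds}

We call $\rho=e^{-\lambda\sigma}$ a \textbf{regular radius} if $\sigma\notin\frac{1}{2m_*}\mathbb{Z}$.

\begin{prop}\label{prop:res}
Let $\rho>e^{-s\lambda}$ be a regular radius. For $N$ large, $R(z)$ exists on the circle $|z|=\rho$, and its norm on $\B^s$ is bounded there uniformly in $N$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{prop:ess}, $z-\Mt$ is Fredholm of index zero. So there are $N\to\infty$, unit vectors $u_N\in\B^s$ and a point $z$ of the circle such that $(\Mt-z)u_N\to0$ in $\B^s$. Applying $P^j$ we get
\[
\|(\Mt-e^{j\lambda}z)P^ju_N\|_{-s}\to0,\qquad0\leq j\leq s .
\]
Since $e^{s\lambda}\rho>1$ and $\Mt$ is a contraction of $H^{-s}$, we have $\|P^su_N\|_{-s}\to0$.

Let $j<s$ and suppose that $\|P^{j+1}u_N\|_{-s}\to0$. Then $P^ju_N$ is admissible. The radius $e^{j\lambda}\rho$ is regular, so it differs from $e^{-\lambda/2}$ and from the moduli of the eigenvalues of $\Mt_\C$ on $Y^s$. Lemma \ref{lem:apriori} gives $\|P^ju_N\|_{-s}\to0$. By descending induction $u_N\to0$ in $\B^s$, a contradiction.
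\end{proof}

Let $\Pi_\rho$ be the spectral projector of $\Mt$ on $\B^s$ for $\{|z|>\rho\}$. For $t\geq0$,
\begin{equation}\label{eq:inner}
\Mt^t(1-\Pi_\rho)=\frac1{2\pi i}\oint_{|z|=\rho}z^tR(z)\,dz,\qquad\text{so}\qquad\|\Mt^t(1-\Pi_\rho)\|\leq C\rho^t .
\end{equation}
Integrating $z^{-t}R(z)$ over the same circle gives, for $t\geq1$,
\begin{equation}\label{eq:outer}
\|\Mt^{-t}u\|_{\B^s}\leq C\rho^{-t}\|u\|_{\B^s},\qquad u\in\mathrm{Ran}\,\Pi_\rho .
\end{equation}
We write $V_\rho\defi V\cap\mathrm{Ran}\,\Pi_\rho$.

\subsection{Proof of Theorem \ref{thm:limit}}

Consider a sequence along which the phases converge. Let $\nu\neq0$ with $|\nu|\neq e^{-\lambda/2}$. Choose a regular radius $\rho<|\nu|$, and $s$ with $e^{-s\lambda}<\rho$. Let $d\geq0$ be the multiplicity of $\nu$ as an eigenvalue of $\Mt_\C$ on $Y^s$; it is the same on $Y^{2s}$. Let $\Delta\subset\{|z|>\rho\}$ be a closed disc centred at $\nu$ which meets neither the circle $|z|=e^{-\lambda/2}$ nor the other eigenvalues of $\Mt_\C$ on $Y^{2s}$.

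We shall show that \emph{for $N$ large, $\Mt|_V$ has exactly $d$ eigenvalues in $\Delta$, and they converge to $\nu$}. This is enough. If the theorem failed along a sequence, we could assume that the phases converge along it, and then so do the diffractive values. Covering the compact set $\{r\leq|\mu|\leq e^{\lambda/2},\ ||\mu|-1|\geq\varepsilon\}$ by finitely many discs $e^{\lambda/2}\Delta$ would give a contradiction. Here we may assume that $\varepsilon$ is smaller than the distance from the diffractive values to the unit circle.

We give $V_\rho$ the norm $\|\cdot\|_{-2s}$. Since $V_\rho\subset\B^{2s}\cap\ker P$, bounded sequences in $V_\rho$ are admissible of order $2s$. By Lemma \ref{lem:apriori}, the resolvent of $\Mt|_{V_\rho}$ is uniformly bounded on each compact subset of $\Delta\setminus\{\nu\}$, for $N$ large. In particular the eigenvalues in $\Delta$ converge to $\nu$.

\paragraph{Upper bound:}
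Suppose that there are at least $d+1$ eigenvalues in $\Delta$, along a subsequence. Then there are isometries $I_N:\mathbb{C}^{d+1}\to V_\rho$ and matrices $B_N$, of norm at most $1$ and with spectrum in $\Delta$, such that $\Mt I_N=I_NB_N$. We may assume that $B_N\to B$ and $I_N\rightharpoonup I$. Then $\nu$ is the only eigenvalue of $B$, the map $I$ takes values in $Z^{2s}$, and $\Mt_\C I=IB$.

If $\ker I\neq0$, it contains a unit eigenvector $f$ of $B$, and the sequence $I_Nf$ contradicts Lemma \ref{lem:flat}. So $I$ is injective. By Proposition \ref{prop:cone} its range lies in $Y^{2s}$. Hence $\nu$ has multiplicity at least $d+1$ there, which is false.

\paragraph{Lower bound:}
Let $e\in Y^s$ satisfy $\Mt_\C e=\nu e$. Choose $\chi\in C_c^\infty(\mathbb{R}^2)$ equal to $1$ near $0$, and put $\chi_N\defi\chi(w/N^{1/4})$ on every cone. By Lemma \ref{lem:approx}, $v_N\defi\chi_Ne$ belongs to $\B^s$. By duality, the norm $\|\cdot\|_{-s}$ on $X$ of a section supported in $\{|w|\leq CN^{1/4}\}$ is at most a constant times its norm on $\C$.

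The functions $\chi_N\circ M^{-1}-\chi_N$ and $P^j\chi_N$, $j\geq1$, have uniformly bounded derivatives, and they vanish on discs whose radius tends to infinity. Sections with bounded support are dense in $H^{-s}(\C)$. So multiplication by these functions, or by their derivatives, tends strongly to $0$ on $H^{-s}(\C)$. Since the phases converge, we obtain
\[
v_N\rightharpoonup e,\qquad\|(\Mt-\nu)v_N\|_{\B^s}\to0,\qquad\|P^jv_N\|_{-s}\to0\quad(1\leq j\leq s).
\]
Now use the identity
\begin{equation}\label{eq:quasi}
R(z)v=\frac{v}{z-\nu}+\frac{R(z)(\Mt-\nu)v}{z-\nu}
\end{equation}
on the circle $|z|=\rho$. With Proposition \ref{prop:res}, it shows that $v_N'\defi\Pi_\rho v_N=v_N+o(1)$ in $\B^s$. By (\ref{eq:shift}), $P^sv_N'=0$. Put
\[
v_N''\defi\sum_{j<s}\frac{(-i)^j}{j!}Q^jP^jv_N' .
\]
The commutation relation gives $Pv_N''=0$, and $Q^jP^j$ preserves each generalized eigenspace. So $v_N''\in V_\rho$. Also $\|Q^jP^jv_N'\|_{-2s}\leq\|P^jv_N'\|_{-s}\to0$ for $1\leq j<s$. Hence $v_N''-v_N$ and $(\Mt-\nu)v_N''$ tend to $0$ in $H^{-2s}$.

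Finally, apply (\ref{eq:quasi}) on $\partial\Delta$ to the operator $\Mt|_{V_\rho}$. Its spectral projector for $\Delta$ maps $v_N''$ to $v_N''+o(1)$, whose local limit is $e$. If $e$ runs over a basis of the eigenspace, these $d$ vectors are linearly independent for large $N$. This proves the lower bound and Theorem \ref{thm:limit}. \qed

\subsection{Proof of Proposition \ref{prop:corr}}

From now on we take
\[
s=1,\qquad\rho=e^{-\lambda(1/2+\delta)},\qquad A\defi e^{\lambda/2}\Mt|_{V_\rho}.
\]
This radius is regular and $e^\lambda\rho>1$. So $\mathrm{Ran}\,\Pi_\rho=V_\rho$ by (\ref{eq:shift}), and the spectrum of $A$ is the outer band. We now give $V_\rho$ the norm $\|\cdot\|_{-1}$, which coincides there with the norm of $\B^1$. Then $A$ and $A^{-1}$ have norm at most $e^{\lambda/2}$.

The relation $[Q,P]=i$ gives $\|\phi\|\leq\|\phi\|_W$ on $\D$. Hence $\|\phi\|_1$ and $\|\phi\|_{\B^1}$ are at most $\sqrt2\|\phi\|_W$. The first assertion follows from (\ref{eq:inner}), with $\Pi=\Pi_\rho$. For the second, apply (\ref{eq:inner}) with a regular radius between $e^{-\lambda/2}$ and $e^{-\lambda(1/2-\varepsilon)}$. By Theorems \ref{thm:ladder} and \ref{thm:limit}, there is no resonance outside this circle when $N$ is large. \qed

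\section{Relation with the quantum map}

\subsection{The quantum Hilbert spaces}

Let $W$ be the completion of $\D$ for $\|u\|_W^2=\|Pu\|^2+\|Qu\|^2$. For $0\leq\tau\leq\lambda$ put
\[
a_\tau\defi\tfrac1{\sqrt2}\big(e^{-\tau}Q+ie^\tau P\big),\qquad a_\tau^\dagger\defi\tfrac1{\sqrt2}\big(e^{-\tau}Q-ie^\tau P\big).
\]
Then $[a_\tau,a_\tau^\dagger]=1$, $\partial_\tau a_\tau=-a_\tau^\dagger$ and $\Mt a_0=a_\lambda\Mt$. On $\D$, and hence on $W$,
\begin{equation}\label{eq:energy}
\|a_\tau^\dagger u\|^2=\|a_\tau u\|^2+\|u\|^2,\qquad e^{-2\tau}\|Qu\|^2+e^{2\tau}\|Pu\|^2=2\|a_\tau u\|^2+\|u\|^2 .
\end{equation}

The form $x\,dy$ has the same expression in the flat coordinates of $X_\tau$. So $L$ is a smooth bundle with connection over each $X_\tau$, with the same frames at $\Sigma$. The Dirichlet integral is conformally invariant and points have zero capacity, so $W$ is the usual first order Sobolev space of $L$ over $X_\tau$. The operator $a_\tau$ is $\sqrt2$ times the $(1,0)$ covariant derivative in the flat coordinate of $X_\tau$. Therefore $\Hq_\tau=\ker a_\tau|_W$.

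\begin{lem}\label{lem:gap}
For $N$ large and $0\leq\tau\leq\lambda$, the map $a_\tau:W\to L^2$ is onto. Moreover $\|u\|_W\leq C\|a_\tau u\|$ for all $u\in W$ orthogonal to $\Hq_\tau$ in $L^2$.
\end{lem}

\begin{proof}
We take $\tau=0$ and write $a=a_0$. The same argument applies to $X_\tau$, with uniform constants. Let $f\in L^2$. Since $\|a^\dagger\phi\|\geq\|\phi\|$ on $\D$, the Hahn--Banach theorem gives $u_0\in L^2$ with $au_0=f$ in $\D'$ and $\|u_0\|\leq\|f\|$.

Near $p\in\Sigma$, use a frame in which $\nabla=d+\frac i2(x\,dy-y\,dx)$. Then $a=\sqrt2\,e^{-|w|^2/4}\partial_w\,e^{|w|^2/4}$. On $\{0<|\zeta|<1\}$ the function $\tilde u=e^{|w|^2/4}u_0$ satisfies $\|\partial_\zeta\tilde u\|_{L^2(d^2\zeta)}\leq C\|f\|$, by conformal invariance. The Cauchy transform gives a function $u_1$ with $\partial_\zeta u_1=\partial_\zeta\tilde u$, whose first order Sobolev norm on the disc is at most $C\|f\|$. The difference $\tilde u-u_1$ is anti-holomorphic on the punctured disc, and its $L^2$ norm for the measure $|\zeta|^{2m_p-2}d^2\zeta$ is at most $C\|f\|$. So its polar part is $\sum_{0<k<m_p}c_{p,k}\bar\zeta^{-k}$, with $|c_{p,k}|\leq C\|f\|$.

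Subtract from $u_0$ all the sections $c_{p,k}\,\chi_N\,\bar\zeta^{-k}e^{-|w|^2/4}$, with $\chi_N$ as above. The result $u$ is in $W$. It satisfies $\|u\|\leq C\|f\|$ and $\|au-f\|\leq Ce^{-c\sqrt N}\|f\|$. For $N$ large, iteration and (\ref{eq:energy}) give an exact solution in $W$, with $L^2$ norm at most $C\|f\|$. The solution orthogonal to $\Hq_0$ has the smallest $L^2$ norm, and (\ref{eq:energy}) then bounds its norm in $W$.
\end{proof}

As the $a_\tau$ form a smooth family of surjective operators, the $\Hq_\tau$ form a smooth family of subspaces of $W$. So $\mathcal{T}_\tau$ is well defined, and it is unitary. If $h_\tau=\mathcal{T}_\tau h_0$, differentiating $a_\tau h_\tau=0$ gives
\begin{equation}\label{eq:berry}
\dot h_\tau=\Gamma_\tau h_\tau,\qquad\text{where}\quad a_\tau\Gamma_\tau h=a_\tau^\dagger h\quad\text{and}\quad\Gamma_\tau h\perp\Hq_\tau .
\end{equation}
By (\ref{eq:energy}) and Lemma \ref{lem:gap}, $\|h\|_W+\|\Gamma_\tau h\|_W\leq C\|h\|$ for $h\in\Hq_\tau$.

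Let $W^K$ be the completion of $\D$ for the norm $\sum_{i+j\leq K}\|P^iQ^ju\|$. Let $\Hq_\tau^K\subset\Hq_\tau$ consist of the sections which vanish to order at least $Km_p$ at each $p\in\Sigma$, in the local coordinate of $X_\tau$. Its codimension is at most $K\sum_pm_p$. The covariant derivatives of order $j\leq K$ of such a section are $O(|w|^{K-j})$. Cutting it off at distance $\epsilon$ from $\Sigma$ therefore makes an error $O(\epsilon)$ in the norm of $W^K$. So $\Hq_\tau^K\subset W^K$, and on this subspace the commutation relations can be used up to order $K$.

\subsection{An approximate conjugacy}

Define $J:V_\rho\to\Hq_0$ by
\[
\langle h|Ju\rangle\defi\langle h|u\rangle,\qquad h\in\Hq_0 .
\]
Since $\|h\|_1\leq C\|h\|$, the operator $J$ is uniformly bounded. We write $\|\cdot\|_\tr$ for the trace norm.

\begin{prop}\label{prop:inter}
For $N$ large, $\|JA-\Mh J\|_\tr\leq C$.
\end{prop}

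\begin{proof}
Consider the sesquilinear form
\[
b_\tau(h,u)\defi\langle\Gamma_\tau h-\tfrac12h\,|\,u\rangle,\qquad h\in\Hq_\tau,\quad u\in V_\rho .
\]
It is uniformly bounded. We claim that it vanishes for $h\in\Hq_\tau^3$. For such $h$, the section $\frac12(a_\tau^\dagger)^2h$ is in $W$ and is orthogonal to $\Hq_\tau$. Its image under $a_\tau$ is $a_\tau^\dagger h$. So it equals $\Gamma_\tau h$. Now $a_\tau^\dagger-a_\tau$ is a multiple of $P$, and $\langle P\phi|u\rangle=0$ for all $\phi\in W^2$. Taking $\phi=a_\tau^\dagger h$ gives
\[
\langle(a_\tau^\dagger)^2h|u\rangle=\langle a_\tau a_\tau^\dagger h|u\rangle=\langle h|u\rangle ,
\]
which proves the claim. So $b_\tau$ has rank at most $3\sum_pm_p$, and its trace norm is uniformly bounded.

By (\ref{eq:berry}), $\frac d{d\tau}\big(e^{-\tau/2}\langle h_\tau|u'\rangle\big)=e^{-\tau/2}b_\tau(h_\tau,u')$ for $u'\in V_\rho$. Take $u'=\Mt u$ and $h_0=\Mh h$, so that $h_\lambda=\Mt h$. Integrating from $0$ to $\lambda$,
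\[
e^{-\lambda/2}\langle h|u\rangle-\langle\Mh h|\Mt u\rangle=\int_0^\lambda e^{-\tau/2}\,b_\tau(\mathcal{T}_\tau\Mh h,\Mt u)\,d\tau .
\]
The left side equals $e^{-\lambda/2}\langle h|(J-\Mh^*JA)u\rangle$. The right side is a form of bounded trace norm.
\end{proof}

The next two lemmas show that $J$ is invertible up to a bounded number of dimensions.

\begin{lem}\label{lem:lower}
For $N$ large, $\dim V_\rho\geq\dim\Hq_0-C$.
\end{lem}

\begin{proof}
Let $h\in\Hq_0^K$ with $\|h\|=1$. Write $Q=(a_0+a_0^\dagger)/\sqrt2$ and put its powers in normal order. Since $h\in W^K$ and $a_0h=0$, the moments of $\omega_h$ of order at most $K$ are those of the Gaussian measure $\pi^{-1/2}e^{-\xi^2}d\xi$. The integral of $\langle e^{\lambda t}\xi\rangle^{-2}$ for this Gaussian is at least $2c_0e^{-\lambda t}$ for all $t\geq0$, with an absolute constant $c_0>0$.

By the method of moments, for each $t$ there is $K=K(t)$, independent of $N$ and $h$, such that
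\[
\|\Mt^th\|_{\B^1}^2\geq\int\langle e^{\lambda t}\xi\rangle^{-2}d\omega_h\geq c_0e^{-\lambda t}.
\]
If $\Pi_\rho h=0$, then (\ref{eq:inner}) gives $\|\Mt^th\|_{\B^1}^2\leq C\rho^{2t}$, with $C$ independent of $t$ and $K$. Since $\rho^2<e^{-\lambda}$, we can fix $t$ so that these two bounds are incompatible. Then $\Pi_\rho$ is injective on $\Hq_0^{K(t)}$, whose codimension is bounded.
\end{proof}

\begin{lem}\label{lem:inj}
There are $c>0$ and $d$ such that, for $N$ large, $\|Ju\|\geq c\|u\|_{-1}$ on a subspace of $V_\rho$ of codimension at most $d$.
\end{lem}

\begin{proof}
Suppose not. By the min-max principle, for each $n$ there are arbitrarily large $N$ for which $\|Ju\|\leq\|u\|_{-1}/n$ on a subspace of dimension greater than $n$. Fix a sequence $\phi_i\in\D(\C)$ which is dense in $H^1(\C)$. In each of these subspaces choose a unit vector annihilated by $\phi_1,\dots,\phi_n$. We obtain a sequence $u_N\in V_\rho$ with
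\[
\|u_N\|_{-1}=1,\qquad Ju_N\to0,\qquad u_N\rightharpoonup0 .
\]
It is admissible of order $1$, so by Lemma \ref{lem:flat} we may assume that $\omega_{u_N}\to b\,d\xi$. By (\ref{eq:outer}) and (\ref{eq:LY}),
\[
C^{-2}\rho^{2t}\leq\|\Mt^tu_N\|_{-1}^2\leq2e^{-2\lambda t}+\omega_{u_N}([-1,1]).
\]
Since $\rho>e^{-\lambda}$, a large fixed $t$ shows that $b>0$.

Let $F$ be real and let $F,\theta$ be as in (\ref{eq:commF}). Put $f_N\defi F(Q)\theta u_N$. By (\ref{eq:commF}) and the density of $\D$ in $\G^1$, the $f_N$ form a bounded sequence in $W$, and
\[
\sqrt2\,a_0f_N=(\xi F+F')(Q)\theta u_N+iF(Q)P\theta u_N .
\]
With (\ref{eq:theta}) this gives
\[
\|a_0f_N\|^2\to\frac b2\int(\xi F+F')^2d\xi,\qquad\langle f_N|u_N\rangle\to b\int F\,d\xi .
\]
Let $h_N$ be the orthogonal projection of $f_N$ on $\Hq_0$. Then $\langle h_N|u_N\rangle=\langle h_N|Ju_N\rangle\to0$. By Lemma \ref{lem:gap}, $|\langle f_N-h_N|u_N\rangle|\leq C\|a_0f_N\|$. Therefore
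\[
b\,\Big|\int F\,d\xi\Big|\leq C\sqrt b\;\|\xi F+F'\|_{L^2},
\]
with $C$ independent of $F$. Let $F$ tend to $e^{-\xi^2/2}$ in the Schwartz space. We get $b=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quantum}}

By Lemmas \ref{lem:lower} and \ref{lem:inj}, $\dim V_\rho=\dim\Hq_0+O(1)=N+O(1)$. This is the first assertion.

Add $O(1)$ dimensions to the smaller of the two spaces, so that both have the same dimension $n$. On the new dimensions, extend $A$ or $\Mh$ by the identity and $J$ by zero. We keep the same letters. Only $O(1)$ singular values of $J$ are smaller than $c$. Replacing them by $1$ gives an operator $\tilde J$ with $\|\tilde J^{\pm1}\|\leq C$ and $\|\tilde J-J\|_\tr\leq C$. Proposition \ref{prop:inter} then shows that
\[
\boxed{B\defi\tilde JA\tilde J^{-1}\quad\text{satisfies}\quad\|B-\Mh\|_\tr\leq C,\qquad\|B^{\pm1}\|\leq C.}
\]
Since $\Mh$ is unitary, $B^*-B^{-1}=(B^*B-1)B^{-1}$ has bounded trace norm.

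In a suitable orthonormal basis $B=\Lambda+T$, where $\Lambda=\mathrm{diag}(\mu_k)$ and $T$ is strictly upper triangular. The matrix $B^{-1}$ is upper triangular too. So the diagonal entries of $B^*-B^{-1}$ are $\bar\mu_k-\mu_k^{-1}$, and its strictly lower triangular part is $T^*$. The sum of the moduli of the diagonal entries of a matrix is at most its trace norm. Hence
\[
\sum_k\big||\mu_k|-1\big|\leq\sum_k\big||\mu_k|-|\mu_k|^{-1}\big|\leq C,
\]
which is (\ref{eq:radial}).

Triangular truncation of $n\times n$ matrices has norm $O(\log n)$ for the trace norm \cite{KP}. So $\|T\|_\tr\leq C\log N$, and the unitary matrix $U\defi\mathrm{diag}(\mu_k/|\mu_k|)$ satisfies $\|U-\Mh\|_\tr\leq C\log N$.

We finish with a known argument \cite{BDM}. Write $U=e^{iH}\Mh$ with $H=H^*$ and $\|H\|\leq\pi$. Then $\|H\|_\tr\leq\frac\pi2\|U-\Mh\|_\tr$. Along the path $e^{itH}\Mh$, $0\leq t\leq1$, the eigenphases can be chosen analytic in $t$. Their velocities are the diagonal entries of $H$ in an orthonormal eigenbasis, so their total displacement is at most $\|H\|_\tr$. This pairs the numbers $\mu_k/|\mu_k|$ with the $e^{i\varphi_k}$, with total error $O(\log N)$. Discarding the pairs which involve the added dimensions and using (\ref{eq:radial}), we obtain (\ref{eq:match}). \qed

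\section{Conclusion}

We have extended the correspondence between prequantum resonances and quantum eigenvalues from cat maps to linear pseudo-Anosov maps of translation surfaces. The ladder structure remains exact, because it only needs the Heisenberg algebra and not the Heisenberg group. The cone points have two effects. They change the outer band by an operator of bounded trace norm, although the size of the band grows like $N$. They also create resonances away from the bands, whose limits depend only on the cone angles and on the action and rotation at the singular orbits.

\paragraph{Perspectives:}
Some questions are not answered here. The proof of Theorem \ref{thm:limit} is by compactness and gives no rate of convergence. Theorem \ref{thm:quantum} determines the size of the outer band only up to a bounded error, and we do not know whether the logarithm in (\ref{eq:match}) is necessary. We have not proved a trace formula for the $\mu_k$. One could also allow Aharonov--Bohm fluxes at the cone points, so that $N$ need not be an integer. The computation on the cone suggests that the exponents $k/m$ would then be shifted by the fluxes.

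\end{document}
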